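\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqn}{\mathbb F_{q^n}}
\newcommand{\fqt}{\mathbb F_{q^t}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\ww}{w}
\DeclareMathOperator{\im}{im}

\title{The exact minimum size of linear sets}
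\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adriaensen and Santonastaso found the minimum size of an $\fq$-linear set of rank $k$ spanning $\PG(d,q^n)$, under the assumptions that $n$ is prime and $n\le q$.
In this paper, we determine this minimum for all $q$, $n$, $d$ and $k$.
We also determine it among the linear sets of prescribed minimum weight, and among those whose maximum geometric field of linearity is $\fq$.
The main step is to show, for every $q$, that a linear set without points of weight 1 is linear over a larger field.
Csajb\'ok, Marino and Pepe proved this for $n\le q$.
\end{abstract}

\section{Introduction}

An $\fq$-linear set of $\PG(d,q^n)$ consists of the points spanned by the non-zero vectors of an $\fq$-subspace of $\fqn^{d+1}$.
Such sets occur throughout the theory of blocking sets and of rank metric codes; see \cite{LV,Polverino} for surveys, and Section~\ref{sec:prelim} for the terminology used below.
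A linear set of rank $k$ has at most $\frac{q^k-1}{q-1}$ points.
The subject of this paper is how few points it can have.

Extending a result of Bonoli and Polverino \cite{BP}, De Beule and Van de Voorde proved the following bound.
On the projective line, its hypothesis just asks for a point of weight 1.

\begin{result}[{\cite[Theorems 1.2 and 4.4]{DBVdV}}]\label{res:DBVdV}
If an $\fq$-linear set $L_U$ of rank $k>d$ in $\PG(d,q^n)$ meets a hyperplane in a canonical subgeometry, then $|L_U|\ge q^{k-1}+\ldots+q^{k-d}+1$.
\end{result}

Jena and Van de Voorde \cite{JVdV1} constructed many linear sets of this size.
They expected the bound to hold for every spanning linear set when $n$ is prime and $k\le d+n$ \cite[\S 2.5 (B)]{JVdV1}.
Adriaensen and Santonastaso replaced the hyperplane by a subspace of any dimension, and used this to solve the problem when $n$ is prime and $q$ is large.

\begin{result}[{\cite[Theorems 1.4 and 1.6]{AS}}]\label{res:AS}
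Let $L_U$ be an $\fq$-linear set of rank $k\ge d+2$ spanning $\PG(d,q^n)$.
\begin{enumerate}[(1)]
\item If an $(r-1)$-space $\Omega$ meets $L_U$ in a canonical subgeometry, then $|L_U|\ge q^{k-1}+\ldots+q^{k-r}+I_\Omega$, where $I_\Omega$ is the size of the projection of $L_U$ from $\Omega$.
\item If $n$ is prime and $n\le q$, then such a subspace exists for $r=d-\lfloor\frac{k-d-2}{n-1}\rfloor$, and the tight bound
\[
 |L_U|\ge q^{k-1}+\ldots+q^{k-r}+\frac{q^{n(d-r+1)}-1}{q^n-1}
\]
holds.
\end{enumerate}
\end{result}

Both hypotheses in (2) are obstacles.
For composite $n$ there are smaller linear sets, even among those that are not linear over a larger field \cite[\S 5]{AS}; see also \cite[\S 4]{CMP}.
The condition $n\le q$ enters through the question of whether a linear set without points of weight 1 must be linear over a larger field.
Jena and Van de Voorde \cite{JVdV2} answered it for a special family, and Csajb\'ok, Marino and Pepe \cite{CMP} answered it when $n\le q$ and when $n$ divides the rank.
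The dimension formula below was recently added by De Beule, Demuys, Polverino and Zullo.

\begin{result}[{\cite[Theorem 2]{CMP}, \cite[Theorem 3.7]{DDPZ}}]\label{res:CMP}
Suppose that $n\le q$.
Let $L_U$ be an $\fq$-linear set of rank $k\le dn$ and minimum weight $w\ge2$ spanning $\PG(d,q^n)$.
Then $n$ has a divisor $t\ge w$ such that $W=\langle U\rangle_{\fqt}$ satisfies $L_W=L_U$ and $\dim_{\fq}W=k-w+t$.
\end{result}

Our first theorem shows that no condition on $q$ is needed.

\begin{theorem}\label{thm:field}
Let $L_U$ be an $\fq$-linear set of rank $k\geq 1$ and minimum weight $w$ in $\PG(d,q^n)$.
Then $n$ has a divisor $t\ge w$ such that $W=\langle U\rangle_{\fqt}$ satisfies $L_W=L_U$ and $\dim_{\fq}W=k-w+t$.
Moreover, the projection of $U$ from any point of weight $w$ is an $\fqt$-subspace.
\end{theorem}

Consequently, Result~\ref{res:AS}~(2) holds for every $q$, and the expectation of Jena and Van de Voorde is correct (Corollary~\ref{cor:prime}).
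To treat all $n$, we need the following notion.

\begin{definition}\label{def:admissible}
A tuple $\kk=(k_0,\dots,k_d)$ of positive integers is \emph{admissible} (for $n$) if
\[
 k_i\le\gcd(n,k_{i+1},\dots,k_d)\qquad\text{for } i=0,\dots,d,
\]
where the condition for $i=d$ reads $k_d\le n$.
We put
\[
 \sigma(\kk)=q^{k_1+\ldots+k_d}+q^{k_2+\ldots+k_d}+\ldots+q^{k_d}+1.
\]
\end{definition}

\begin{theorem}\label{thm:main}
If $L_U$ is an $\fq$-linear set of rank $k$ and minimum weight $w$ spanning $\PG(d,q^n)$, then $|L_U|\ge\sigma(\kk)$ for some admissible tuple $\kk$ with sum $k$ and $k_0=w$.
Conversely, for every admissible tuple $\kk$ with sum $k$, some $\fq$-linear set of rank $k$ and minimum weight $k_0$ spans $\PG(d,q^n)$ and has exactly $\sigma(\kk)$ points.

In particular, the minimum size of an $\fq$-linear set of rank $k$ spanning $\PG(d,q^n)$ is $\sigma(\kk)$, where $\kk$ is the lexicographically largest admissible tuple with sum $k$.
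\end{theorem}

When $n$ is composite, this minimum is often attained by a set that is linear over a proper extension of $\fq$, such as a Baer subplane.
It is therefore natural to ask for the minimum once these sets are excluded.
For $d\ge1$, call an admissible tuple \emph{strict} if $k_0=1$ and
\[
 k_1=1\qquad\text{or}\qquad k_1<\gcd(n,k_2,\dots,k_d).
\]

\begin{theorem}\label{thm:strict}
Let $n\ge2$, $d\ge1$ and $d+1\le k\le dn$.
Among the $\fq$-linear sets of rank $k$ that span $\PG(d,q^n)$ and have maximum geometric field of linearity $\fq$, the minimum size is $\sigma(\kk)$, where $\kk$ is the lexicographically largest strict tuple with sum $k$.
\end{theorem}

This covers all possible ranks, since a linear set of rank $k>dn$ is the whole space.
In both theorems the optimal tuple does not depend on $q$.
In the plane, for instance, the minimum in Theorem~\ref{thm:strict} is $q^{k-1}+q^{k-1-\rho}+1$, where $\rho$ is the largest of 1 and the remainders of $k-1$ modulo the divisors $t\le k-2$ of $n$ (Corollary~\ref{cor:plane}).
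We do not attempt to classify the linear sets of minimum size.

The new ingredient in the proof of Theorem~\ref{thm:field} is a determinantal criterion for the existence of a point of weight 1.
The criterion is unaffected by suitable extensions of $\fq$, so it reduces the theorem to the case of large $q$.
That case is essentially Result~\ref{res:CMP}, of which we give a short independent proof using a lemma of Flanders \cite{Flanders}.
The zero count behind the criterion is related to the R\'edei polynomial arguments of \cite{DBVdV,FST}.
Bounding the size by successive projections is the method of \cite{AS}, and our examples iterate the product construction of \cite[Theorem 5.1]{AS}.

\bigskip

\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and collects some standard tools.
In Section~\ref{sec:bounds} we prove Theorem~\ref{thm:field} and the lower bounds.
Section~\ref{sec:constr} gives the matching constructions, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:strict}.
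In Section~\ref{sec:conseq} we evaluate the minimum in several cases.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We let $q$ be a power of the prime $p$, and $V=\fqn^{d+1}$, with coordinate functions $X_0,\dots,X_d$.
A subspace of $\PG(d,q^n)$ is identified with the underlying $\fqn$-subspace of $V$, and an \emph{$i$-space} is a subspace of projective dimension $i$.
The symbol $\dim$ without a subscript denotes vector space dimension over $\fq$.
\end{notation}

\subsection{Linear sets}

An $\fq$-subspace $U$ of $V$ defines the \emph{$\fq$-linear set}
\[
 L_U=\{\langle u\rangle_{\fqn}: u\in U\setminus\{0\}\}
\]
of \emph{rank} $k=\dim U$.
The \emph{weight} of a subspace $\Omega$ is $\ww_U(\Omega)=\dim(U\cap\Omega)$, and the \emph{minimum weight} of $L_U$ is the least weight of a point of $L_U$.
Ranks and weights always refer to the given $U$.
An $(r-1)$-space $\Omega$ meets $L_U$ in a \emph{canonical subgeometry} if it has weight $r$ and is spanned by $L_U\cap\Omega$.
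Following \cite{JVdV2}, the \emph{maximum geometric field of linearity} of $L_U$ is the largest field $\F_{q^s}\subseteq\fqn$ such that $L_U=L_W$ for some $\F_{q^s}$-subspace $W$ of $V$.

The points of $L_U$ partition the non-zero vectors of $U$, so
\begin{equation}\label{eq:count}
 \sum_{P\in L_U}\bigl(q^{\ww_U(P)}-1\bigr)=q^k-1.
\end{equation}
If every point of $L_U$ has weight at least $w\ge 1$, this gives
\begin{equation}\label{eq:upper}
 |L_U|\le\frac{q^k-1}{q^w-1}<q^{k-w+1}.
\end{equation}

The \emph{projection} of $U$ from a subspace $\Omega$ is $\overline U=(U+\Omega)/\Omega\le V/\Omega$, and $L_{\overline U}$ is the projection of $L_U$.
For every subspace $\Pi\supseteq\Omega$ we have
\begin{equation}\label{eq:proj}
 \ww_{\overline U}(\Pi/\Omega)=\ww_U(\Pi)-\ww_U(\Omega).
\end{equation}
If $L_U$ spans $\PG(d,q^n)$, then $L_{\overline U}$ spans the quotient space.

\begin{lemma}\label{lm:codim}
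Let $W$ be an $\fqt$-subspace of $V$, and let $U\le W$ be an $\fq$-subspace of codimension $c<t$.
Then $L_U=L_W$, and every point of $L_U$ has weight at least $t-c$.
\end{lemma}

\begin{proof}
If $P\in L_W$, then $\dim(W\cap P)\ge t$, and so $\dim(U\cap P)\ge t-c>0$.
\end{proof}

\begin{lemma}\label{lm:lex}
If two tuples $\kk,\kk'$ of $d+1$ positive integers have the same sum and $\kk$ is lexicographically larger than $\kk'$, then $\sigma(\kk)<\sigma(\kk')$.
\end{lemma}

\begin{proof}
The exponents $e_i=k_{i+1}+\ldots+k_d$ are strictly decreasing, and so are the corresponding $e_i'$.
At the first position $i$ where the tuples differ we have $e_i<e_i'$, while the earlier exponents agree.
Now use $\sum_{j\ge i}q^{e_j}<q^{e_i+1}\le q^{e_i'}$.
\end{proof}

\subsection{Moore determinants and spaces of linear maps}

We will use Moore's polynomial identity \cite[Lemma 3.51]{LN}
\begin{equation}\label{eq:moore}
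 \det\bigl(x_j^{q^i}\bigr)_{0\le i<h,\ 1\le j\le h}=\prod_{c}(c_1x_1+\ldots+c_hx_h),
\end{equation}
where $c$ runs over the non-zero vectors of $\fq^h$ whose last non-zero entry is 1.
We also recall that for an $\fq$-subspace $S$ of $\fqn$, the polynomial $R_S(Y)=\prod_{s\in S}(Y-s)$ has the form $\sum_ic_iY^{q^i}$ \cite[Theorem 3.52]{LN}.
Here $c_0\ne0$, because the roots are simple.

The next lemma goes back to Flanders \cite{Flanders}.

\begin{lemma}\label{lm:flanders}
Let $\mathcal A$ be an $\fq$-space of linear maps between two finite-dimensional $\fq$-spaces.
Suppose that $A\in\mathcal A$ has the maximum rank $\rho$ in $\mathcal A$, and that $q\ge\rho+2$.
Then $B(\ker A)\subseteq\im A$ for all $B\in\mathcal A$.
\end{lemma}

\begin{proof}
Suppose that $Av=0$ and $Bv\notin\im A$, and let $Av_1,\dots,Av_\rho$ be a basis of $\im A$.
The vectors $(A+\lambda B)v_1,\dots,(A+\lambda B)v_\rho,Bv$ are independent for $\lambda=0$.
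Hence one of their maximal minors is a non-zero polynomial in $\lambda$ of degree at most $\rho$, and they are also independent for some $\lambda\in\fq\setminus\{0\}$.
Since $(A+\lambda B)v=\lambda Bv$, the map $A+\lambda B$ has rank greater than $\rho$, a contradiction.
\end{proof}

\section{General bounds}\label{sec:bounds}

\subsection{Detecting points of weight 1}

Let $K$ be an algebraic closure of $\fqn$, and let $u_1,\dots,u_k$ be a basis of $U$, where $k\ge2$.
For linear forms $\psi,\varphi_0,\dots,\varphi_{k-2}$ on $K^{d+1}$, define
\[
 D(\psi;\varphi_0,\dots,\varphi_{k-2})=\det
 \begin{pmatrix}
 \psi(u_1)&\cdots&\psi(u_k)\\
 \varphi_0(u_1)&\cdots&\varphi_0(u_k)\\
 \varphi_1(u_1)^q&\cdots&\varphi_1(u_k)^q\\
 \vdots&&\vdots\\
 \varphi_{k-2}(u_1)^{q^{k-2}}&\cdots&\varphi_{k-2}(u_k)^{q^{k-2}}
 \end{pmatrix}.
\]
Each row consists of the values of an $\fq$-linear function on $U$.
A change of basis therefore only multiplies the determinant by a non-zero element of $\fq$.

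In the next proposition, the implication from (a) to (c) is known from \cite{DBVdV,AS}.
What we need in addition is condition (b).

\begin{proposition}\label{prop:criterion}
For an $\fq$-linear set $L_U$ of rank $k\ge2$ in $\PG(d,q^n)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $L_U$ has a point of weight 1.
\item $D(X_j;X_{j_0},\dots,X_{j_{k-2}})\ne0$ for some indices $j,j_0,\dots,j_{k-2}\in\{0,\dots,d\}$.
\item $|L_U|\ge q^{k-1}+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\psi=\sum b_jX_j$ and $\varphi=\sum a_jX_j$, put $G(\psi,\varphi)=D(\psi;\varphi,\dots,\varphi)$.
Expanding each row gives
\[
 G(\psi,\varphi)=\sum_{j,j_0,\dots,j_{k-2}}D(X_j;X_{j_0},\dots,X_{j_{k-2}})\;b_j\,a_{j_0}a_{j_1}^q\cdots a_{j_{k-2}}^{q^{k-2}}.
\]
By the uniqueness of base $q$ expansions, different choices of indices give different monomials.
Thus (b) holds if and only if $G$ is a non-zero polynomial in the coefficients of $\psi$ and $\varphi$.

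(a) $\Rightarrow$ (b).
We may assume that $u_1$ spans a point $P$ of weight 1.
As $K$ is infinite, some form $\varphi$ vanishes at $P$ and at no other point of $L_U$.
Its kernel on $U$ is $\langle u_1\rangle_{\fq}$, so $\varphi(u_2),\dots,\varphi(u_k)$ are independent over $\fq$.
Take $\psi$ with $\psi(u_1)\ne0$.
Expanding along the first column and using \eqref{eq:moore}, we find $G(\psi,\varphi)\ne0$.

(b) $\Rightarrow$ (c).
Choose $\psi$ and $\varphi$ such that $G(\psi,\varphi)\ne0$, the form $\psi$ vanishes at no point of $L_U$, and the values $y_P=\varphi(u)/\psi(u)$, for $P=\langle u\rangle_{\fqn}\in L_U$, are pairwise distinct.
This is possible, since we only have to avoid the zeros of finitely many non-zero polynomials over $K$.
Consider
\[
 g(Y)=D(\psi;\varphi,\varphi-Y\psi,\dots,\varphi-Y\psi)\in K[Y].
\]
Then $g(0)\ne0$ and $\deg g\le q+\ldots+q^{k-2}$, where an empty sum is 0.

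Let $P\in L_U$ have weight $h$, and choose the basis so that $u_1,\dots,u_h\in P$.
In the matrix defining $g$, subtract $y_P$ times the first row from the second.
In the first $h$ columns, the second row is now zero.
For $1\le i\le k-2$, the entries of row $i+2$ in these columns are $(y_P-Y)^{q^i}\psi(u_j)^{q^i}$.
A non-zero term in the Leibniz expansion takes its entries in these columns from $h$ different rows, none of which is the second.
Hence $y_P$ is a root of $g$ of multiplicity at least
\[
 q+\ldots+q^{h-1}=\frac{q^h-1}{q-1}-1.
\]
Summing over $P$ and using \eqref{eq:count}, we obtain
\[
 \frac{q^k-1}{q-1}-|L_U|\le q+\ldots+q^{k-2},
\]
which is (c).

(c) $\Rightarrow$ (a).
If all points have weight at least 2, then $|L_U|<q^{k-1}$ by \eqref{eq:upper}.
\end{proof}

Now let $m\equiv1\pmod n$ be a positive integer, and put $Q=q^m$.
Since $\gcd(m,n)=1$, every $\fq$-basis of $V$ is an $\F_Q$-basis of $\F_{Q^n}^{d+1}$.
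So if we put
\[
 U^*=\langle U\rangle_{\F_Q}\le\F_{Q^n}^{d+1},
\]
then every $\fq$-basis of $U$ is an $\F_Q$-basis of $U^*$, and $L_{U^*}$ is an $\F_Q$-linear set of rank $k$ in $\PG(d,Q^n)$.

\begin{corollary}\label{cor:extension}
The $\fq$-linear set $L_U$ has a point of weight 1 if and only if the $\F_Q$-linear set $L_{U^*}$ has one.
\end{corollary}

\begin{proof}
This is clear for $k=1$.
For $k\ge2$, use a basis of $U$ as a basis of $U^*$.
Its coordinates lie in $\fqn$, where $x^Q=x^q$.
So the determinants in Proposition~\ref{prop:criterion}~(b) are the same for $U$ and for $U^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

We begin with the case of a large field.

\begin{lemma}\label{lm:large}
Suppose that $q>n^2$, and let $L_U$ have rank $k\geq 1$ and minimum weight $w$.
Then $n$ has a divisor $t\ge w$ such that $W=\langle U\rangle_{\fqt}$ has $\fq$-dimension $k-w+t$, and $L_W$, as an $\fqt$-linear set, has a point of weight 1.
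\end{lemma}

\begin{proof}
For each divisor $s$ of $n$, put $W_s=\langle U\rangle_{\F_{q^s}}$.
For $u\in U$, consider the $\fq$-linear map
\[
 A_{s,u}\colon\fqn\to V/W_s,\qquad\alpha\mapsto\alpha u+W_s.
\]
It depends $\fq$-linearly on $u$, and its kernel contains 1.
Let $\rho_s\le n-1$ be the maximum of its rank over $u\in U$.
Some $\rho_s\times\rho_s$ minor of $A_{s,u}$ is a non-zero polynomial of degree $\rho_s$ in the $\fq$-coordinates of $u$; if $\rho_s=0$ we take the constant 1.
The product of these polynomials and one of the coordinates has degree at most $n(n-1)+1<q$, so it does not vanish on all of $U$.
We obtain a non-zero $x\in U$ such that $A_{s,x}$ has rank $\rho_s$ for every $s$.

Let $P=\langle x\rangle_{\fqn}$.
For $u\ne0$, the rank of $A_{1,u}$ is $n-\ww_U(\langle u\rangle_{\fqn})$.
Hence $P$ has weight $w$.
The set
\[
 \{\alpha\in\fqn:\alpha(U+P)\subseteq U+P\}
\]
is a subring of $\fqn$ containing $\fq$, so it is a subfield $\fqt$.
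Put $W=W_t$.
Then $W+P=U+P$.

Suppose that $\alpha x\in W$, that is, $\alpha\in\ker A_{t,x}$.
Since $q\geq n+1\geq\rho_t+2$, Lemma~\ref{lm:flanders} shows that for every $u\in U$,
\[
 \alpha u+W\in\im A_{t,x}=(W+P)/W.
\]
So $\alpha U\subseteq U+P$, and therefore $\alpha\in\fqt$.
This proves that $W\cap P=\langle x\rangle_{\fqt}$.
Thus $P$ has weight 1 over $\fqt$, and $w\le t$.
Finally, comparing the dimensions of $W+P$ and $U+P$ gives $\dim W-t=k-w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Choose $m\equiv1\pmod n$ such that $Q=q^m>n^2$, and let $w^*$ be the minimum weight of the $\F_Q$-linear set $L_{U^*}$.
Apply Lemma~\ref{lm:large} to $U^*$, let $t\ge w^*$ be the resulting divisor of $n$, and put $W=\langle U\rangle_{\fqt}$.
The field $\F_{Q^t}$ is generated by $\F_Q$ and $\fqt$, so
\[
 \langle U^*\rangle_{\F_{Q^t}}=\langle W\rangle_{\F_{Q^t}}=W^*.
\]
It follows that $\dim W=\dim_{\F_Q}W^*=k-w^*+t$.
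By Lemma~\ref{lm:codim}, $L_U=L_W$ and $w\ge w^*$.

Next we show that $w\le w^*$.
This is clear if $w^*=k$.
Otherwise $W$ has dimension $(k-w^*)/t+1\ge2$ over $\fqt$.
By Lemma~\ref{lm:large}, $L_{W^*}$ has a point of weight 1 over $\F_{Q^t}$.
Corollary~\ref{cor:extension}, with $q^t$ and $n/t$ in the roles of $q$ and $n$, shows that $L_W$ has a point of weight 1 over $\fqt$.
Proposition~\ref{prop:criterion} over $\fqt$, together with \eqref{eq:upper}, now gives
\[
 q^{k-w^*}<|L_W|=|L_U|<q^{k-w+1}.
\]
Hence $w=w^*$, which proves the first statement.

Let $P$ be any point of weight $w$.
As $\dim(W\cap P)\ge t$, we have $\dim(W+P)\le k-w+n=\dim(U+P)$.
Therefore $U+P=W+P$, and $(U+P)/P$ is an $\fqt$-subspace.
\end{proof}

\subsection{The lower bounds}

The following lemma is \cite[Corollary 3.16]{AS}, stated for a point of any weight.
We include the short proof.

\begin{lemma}\label{lm:step}
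Let $L_U$ have rank $k$, let $P\in L_U$ have weight $w$, and let $\overline U$ be the projection of $U$ from $P$.
Then $|L_U|\ge q^{k-w}+|L_{\overline U}|$.
\end{lemma}

\begin{proof}
Choose $U'\le U$ with $U'+P=U+P$ and $\ww_{U'}(P)=1$.
A point of weight $h$ in $L_{\overline U}$ corresponds to a line through $P$ that meets $L_{U'}$ in a linear set of rank $h+1$.
By Proposition~\ref{prop:criterion}, this line contains at least $q^h$ points of $L_U\setminus\{P\}$.
Applying \eqref{eq:count} to $\overline U$, which has dimension $k-w$, we get $|L_U|\ge1+(q^{k-w}-1)+|L_{\overline U}|$.
\end{proof}

\begin{definition}
Let $L_U$ span $\PG(d,q^n)$.
Consider a chain $\Omega_0\subset\ldots\subset\Omega_d$ in which $\Omega_i$ is an $i$-space, and let $\Omega_{-1}$ be the empty subspace.
Write $\overline U_i$ for the projection of $U$ from $\Omega_{i-1}$.
The chain is a \emph{light flag} if, for each $i$, the point $\Omega_i/\Omega_{i-1}$ is a point of minimum weight of $L_{\overline U_i}$.
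Its \emph{type} is $(k_0,\dots,k_d)$, where $k_i=\ww_U(\Omega_i)-\ww_U(\Omega_{i-1})$ is this minimum weight.
\end{definition}

Since every projection of $L_U$ spans its ambient space, a light flag can be built one subspace at a time, making an arbitrary choice of a point of minimum weight at each step.
Each $\Omega_i$ is spanned by $L_U\cap\Omega_i$.
The entries of the type sum to the rank of $L_U$, and $k_0$ is the minimum weight of $L_U$.

\begin{proposition}\label{prop:flag}
Let $L_U$ span $\PG(d,q^n)$, and let $\kk$ be the type of a light flag.
Then $\kk$ is admissible and $|L_U|\ge\sigma(\kk)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:field} to $\overline U_i$.
It gives a divisor $t_i\ge k_i$ of $n$ such that $\overline U_{i+1}$ is an $\F_{q^{t_i}}$-subspace.
All weights with respect to $\overline U_{i+1}$ are then multiples of $t_i$.
By \eqref{eq:proj}, each $k_j$ with $j>i$ is a difference of two such weights.
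Hence
\begin{equation}\label{eq:ti}
 k_i\le t_i\qquad\text{and}\qquad t_i\mid\gcd(n,k_{i+1},\dots,k_d),
\end{equation}
so $\kk$ is admissible.
By Lemma~\ref{lm:step}, $|L_{\overline U_i}|\ge q^{k_{i+1}+\ldots+k_d}+|L_{\overline U_{i+1}}|$ for $i=0,\dots,d$.
Adding these inequalities proves the bound.
\end{proof}

For Theorem~\ref{thm:strict}, the first point of the flag has to be chosen with more care.

\begin{proposition}\label{prop:strictflag}
Let $d\ge1$, and suppose that $L_U$ spans $\PG(d,q^n)$ and has maximum geometric field of linearity $\fq$.
Then $L_U$ has a light flag of strict type.
\end{proposition}

\begin{proof}
Let $k$ be the rank of $L_U$.
By Theorem~\ref{thm:field}, $L_U$ has a point of weight 1.
Among the lines joining a point of weight 1 to another point of $L_U$, choose a line $\ell$ of least weight, say $h+1$.
By Proposition~\ref{prop:criterion}, $|L_U\cap\ell|\ge q^h+1$.
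If only one of these points had weight 1, then \eqref{eq:count} would give $q^{h+1}-1\ge q^h(q^2-1)$, which is false.
So $\ell$ contains two points $P$ and $P'$ of weight 1.

By the choice of $\ell$, the projections of $L_U$ from $P$ and from $P'$ both have minimum weight $h$.
Hence both $P\subset\ell$ and $P'\subset\ell$ extend to light flags, whose types begin with $(1,h)$.
If $h=1$ we are done, so assume that $h\ge2$.
Let $t,t'\ge h$ be the divisors of $n$ that Theorem~\ref{thm:field} provides for the two projections.
If $t>h$ or $t'>h$, then the corresponding flag has strict type, by \eqref{eq:ti} with $i=1$.

It remains to exclude $t=t'=h$.
In this case, the dimension formula in Theorem~\ref{thm:field} shows that both projections of $U$ equal their $\F_{q^h}$-spans.
So $U+P$ and $U+P'$ are $\F_{q^h}$-subspaces, and both contain $W=\langle U\rangle_{\F_{q^h}}$.
Therefore
\[
 W=U+(W\cap P)=U+(W\cap P').
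\]
It follows that $W\cap P$ and $W\cap P'$ have the same dimension $a=\dim W-k+1$.
Moreover,
\[
 W\cap\ell=(U\cap\ell)+(W\cap P)
\]
has dimension $(h+1)+a-1=h+a$.
As it contains $(W\cap P)\oplus(W\cap P')$, we get $a\le h$.
Thus $U$ has codimension $a-1<h$ in $W$, and $L_U=L_W$ by Lemma~\ref{lm:codim}.
Since $h\ge2$, this contradicts the hypothesis on the field of linearity.
\end{proof}

\section{Constructions of minimum size linear sets}\label{sec:constr}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{construction}\label{cs:tower}
Let $1=t_{-1}\mid t_0\mid\ldots\mid t_d\mid n$.
For $i=0,\dots,d$, let $S_i$ be a non-zero $\F_{q^{t_{i-1}}}$-subspace of $\F_{q^{t_i}}$, and put $k_i=\dim S_i$.
Then $U=S_0\times\ldots\times S_d$ defines an $\fq$-linear set spanning $\PG(d,q^n)$, of rank $k_0+\ldots+k_d$, minimum weight $k_0$ and size $\sigma(k_0,\dots,k_d)$.
\end{construction}

\begin{proof}
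The statements on the span and the rank are clear.
Let $u=(0,\dots,0,u_i,\dots,u_d)\in U$ with $u_i\ne0$.
If $\alpha u_i\in S_i$, then $\alpha\in\F_{q^{t_i}}$.
Since $S_{i+1},\dots,S_d$ are $\F_{q^{t_i}}$-subspaces, we see that $\alpha u\in U$ if and only if $\alpha u_i\in S_i$.
So the point spanned by $u$ has weight $k_i$.
There are $(q^{k_i}-1)q^{k_{i+1}+\ldots+k_d}$ vectors $u$ of this form, and hence they span $q^{k_{i+1}+\ldots+k_d}$ points.
Summing over $i$ gives the size.
Finally, $k_i\le t_i\le k_{i+1}$ for $i<d$, so the minimum weight is $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:flag}.
Given an admissible tuple $\kk$, put $t_i=\gcd(n,k_{i+1},\dots,k_d)$ for $0\le i\le d$, and $t_{-1}=1$.
Then $t_{i-1}$ divides both $t_i$ and $k_i$, and $k_i\le t_i$.
So there are subspaces $S_i$ of dimension $k_i$ as in Construction~\ref{cs:tower}, which proves the converse.
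The last statement follows from Lemma~\ref{lm:lex}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}

We have to make sure that our examples are not defined by \emph{any} subspace over a larger field.
It suffices to arrange this on one line.

\begin{lemma}\label{lm:club}
Let $S$ be an $\fq$-subspace of $\fqn$ such that $Y^q$ has a non-zero coefficient in $R_S(Y)$.
Then the subset
\[
 C=\{\langle(1,s)\rangle_{\fqn}:s\in S\}\cup\{\langle(0,1)\rangle_{\fqn}\}
\]
of $\PG(1,q^n)$ is not an $\F_Q$-linear set for any subfield $\F_Q$ of $\fqn$ with $Q>q$.
\end{lemma}

\begin{proof}
Suppose that $C=L_W$, where $W$ has an $\F_Q$-basis $(a_1,b_1),\dots,(a_h,b_h)$.
Put
\[
 \Delta(Y)=\det\bigl((b_j-a_jY)^{Q^i}\bigr)_{0\le i<h,\ 1\le j\le h}.
\]
By \eqref{eq:moore}, $\Delta$ is the product of the polynomials $b-aY$, with one vector $(a,b)$ from each 1-dimensional $\F_Q$-subspace of $W$.
The number of these subspaces in a given point of $C$ is $1\pmod p$.
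So $\Delta$ is a non-zero multiple of $\prod_{s\in S}(Y-s)^{m_s}$, with all $m_s\equiv1\pmod p$.
Taking logarithmic derivatives, we find
\[
 \frac{\Delta'}{\Delta}=\frac{R_S'}{R_S}=\frac{c_0}{R_S},
\]
where $c_0\ne0$ is the coefficient of $Y$ in $R_S$.

On the other hand, expansion along the first row gives $\Delta=A+YB$ with $A,B\in\fqn[Y^Q]$.
Then $B=\Delta'\ne0$, and the previous equation becomes $B\cdot(R_S-c_0Y)=c_0A$.
Comparing exponents modulo $Q$ shows that $R_S-c_0Y\in\fqn[Y^Q]$.
As $Y^q$ occurs in this polynomial, $Q\le q$.
\end{proof}

\begin{lemma}\label{lm:choice}
If $h=1$ or $1\le h<t$, then $\fqt$ has an $h$-dimensional $\fq$-subspace $S$ such that $Y^q$ has a non-zero coefficient in $R_S(Y)$.
\end{lemma}

\begin{proof}
For $h=1$ take $S=\fq$.
For $2\le h<t$, take any $(h-1)$-dimensional subspace $T$ of $\fqt$, and write $R_T=\sum c_iY^{q^i}$.
If $z\in\fqt\setminus T$ and $S=T+\langle z\rangle_{\fq}$, then $R_S=R_T^q-R_T(z)^{q-1}R_T$.
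The coefficient of $Y^q$ in this polynomial is
\[
 c_0^q-R_T(z)^{q-1}c_1.
\]
The image of $\fqt$ under $R_T$ is an $\fq$-space of dimension $t-h+1\ge2$.
Hence $R_T(z)^{q-1}$ takes at least two values as $z$ runs over $\fqt\setminus T$.
Since $c_0\ne0$, at most one of them makes the coefficient vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Strict tuples with sum $k$ exist.
Indeed, the tuples $(1,\dots,1,s,n,\dots,n)$, with $1\le s<n$ in a position other than 0, are strict and realize every sum from $d+1$ to $dn$.
The lower bound follows from Propositions~\ref{prop:flag} and~\ref{prop:strictflag} and Lemma~\ref{lm:lex}.

Conversely, let $\kk$ be strict.
Apply Construction~\ref{cs:tower} with $t_0=1$ and $t_i=\gcd(n,k_{i+1},\dots,k_d)$ for $i\ge1$.
Then $S_0=\fq$, and $S_1$ may be any $\fq$-subspace of $\F_{q^{t_1}}$ of dimension $k_1$.
Since $k_1=1$ or $k_1<t_1$, we can choose $S_1$ as in Lemma~\ref{lm:choice}.
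The resulting linear set $L_U$ spans $\PG(d,q^n)$, and has rank $k$ and size $\sigma(\kk)$.
It meets the line $X_2=\ldots=X_d=0$ in the set $C$ of Lemma~\ref{lm:club}, with $S=S_1$.
If $L_U$ were linear over a field larger than $\fq$, then so would be $C$, contradicting that lemma.
\end{proof}

\section{Consequences}\label{sec:conseq}

We first return to the two parts of Result~\ref{res:AS}.
The next corollary determines the smallest size that can occur under the hypothesis of part (1).

\begin{corollary}
Let $1\le r\le d$.
The minimum size of an $\fq$-linear set of rank $k$ that spans $\PG(d,q^n)$ and meets some $(r-1)$-space in a canonical subgeometry is the minimum of $\sigma(\kk)$ over the admissible tuples $\kk$ with sum $k$ and $k_0=\ldots=k_{r-1}=1$.
Such a linear set exists if and only if such a tuple does.
\end{corollary}

\begin{proof}
A maximal chain of subspaces of the subgeometry extends to a light flag whose type begins with $r$ ones, so Proposition~\ref{prop:flag} applies.
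Conversely, for such a tuple, the linear set of Construction~\ref{cs:tower} meets $X_r=\ldots=X_d=0$ in a canonical subgeometry.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $n$ be prime and let $q$ be any prime power.
Let $L_U$ be an $\fq$-linear set of rank $k\ge d+2$ spanning $\PG(d,q^n)$, and put $r=d-\lfloor\frac{k-d-2}{n-1}\rfloor$.
Then $L_U$ meets some $(r-1)$-space in a canonical subgeometry, and
\[
 |L_U|\ge q^{k-1}+\ldots+q^{k-r}+\frac{q^{n(d-r+1)}-1}{q^n-1}.
\]
The bound is tight.
For $k\le d+n$ it reads $|L_U|\ge q^{k-1}+\ldots+q^{k-d}+1$.
\end{corollary}

\begin{proof}
Since $n$ is prime, all entries that precede an entry different from $n$ in an admissible tuple equal 1.
So an admissible tuple with sum $k\ge d+2$ has the form $(1,\dots,1,s,n,\dots,n)$, with $2\le s\le n$.
If $s$ is in position $j$, then $k-d-2=(d-j)(n-1)+(s-2)$.
Hence $j=r$ and the tuple is unique.
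It is therefore the type of every light flag, and $\Omega_{r-1}$ meets $L_U$ in a canonical subgeometry.
The rest follows from Theorem~\ref{thm:main}.
\end{proof}

In the plane, Theorem~\ref{thm:strict} takes a closed form for every $n$.

\begin{corollary}\label{cor:plane}
Let $3\le k\le2n$, and let $\rho$ be the largest of 1 and the remainders of $k-1$ modulo the divisors $t\le k-2$ of $n$.
The minimum size of an $\fq$-linear set of rank $k$ that spans $\PG(2,q^n)$ and has maximum geometric field of linearity $\fq$ is
\[
 q^{k-1}+q^{k-1-\rho}+1.
\]
\end{corollary}

\begin{proof}
Let $(1,k_1,k_2)$ be strict with sum $k$ and $k_1\ge2$.
Then $t=\gcd(n,k_2)$ satisfies $k_1<t\le k-2$, so $k_1$ is the remainder of $k-1$ modulo $t$.
Hence $k_1\le\rho$.

It remains to check that $(1,\rho,k-1-\rho)$ is strict.
Its last entry is positive.
That entry is also at most $n$: this is clear if $k\le n+2$, and otherwise the divisor $t=n$ shows that $\rho\ge k-1-n$.
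Finally, if $\rho\ge2$ is the remainder modulo $t$, then $\rho<t\le\gcd(n,k-1-\rho)$.
\end{proof}

\begin{example}
Consider the $\fq$-linear sets of rank 9 spanning $\PG(2,q^{12})$.
Their minimum size is $q^6+q^3+1$, which comes from the tuple $(3,3,3)$.
Among those with a point of weight 1 it is $q^8+q^4+1$, from $(1,4,4)$.
Among those with maximum geometric field of linearity $\fq$ it is $q^8+q^6+1$, from $(1,2,6)$.
\end{example}

\begin{remark}
If $k\equiv1$ or $2\pmod n$, then a strict tuple with sum $k$ has $k_1\equiv0$ or $1$ modulo $\gcd(n,k_2,\dots,k_d)$, and so $k_1=1$.
By Proposition~\ref{prop:strictflag}, a spanning linear set of such a rank with maximum geometric field of linearity $\fq$ therefore meets some line in an $\fq$-subline.
For $d=2$ and $k=n+1$, Corollary~\ref{cor:plane} gives the bound $q^n+q^{n-1}+1$ for linear blocking sets.
This special case is known \cite{DBVdV,Sz08}, and Sziklai \cite{Sz26} has recently announced a proof for small minimal blocking sets that does not assume linearity.
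\end{remark}

\end{document}
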